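\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\M}{\mathrm M}
\newcommand{\Gg}{\mathrm G}
\newcommand{\K}{\mathrm K}
\newcommand{\N}{\mathrm N}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}
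\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Bismut Ricci flat manifolds as minimal submanifolds]{Homogeneous Bismut Ricci flat manifolds as minimal submanifolds of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gg_\pm$ be compact connected Lie groups with bi-invariant metrics, and let $\K\subset\Gg_+\times\Gg_-$ be a closed connected subgroup on which the two metrics agree. We prove that $(\Gg_+\times\Gg_-)/\K$ has an equivariant minimal embedding into a compact semisimple Lie group, whose Bismut flat structure restricts to the canonical Bismut Ricci flat structure of the quotient. The same holds for the quotient of $\Gg_0\times\Gg_0$ by any closed subgroup of the diagonal. This extends a theorem of Podest\`a and Raffero on inner symmetric pairs. As a consequence, every compact simply connected homogeneous Bismut Ricci flat manifold has such an embedding, for a Bismut Ricci flat structure with the same torsion class.
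\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A Riemannian metric $g$ and a $3$-form $H$ on a manifold $\M$ determine two metric connections with skew-symmetric torsion,
\[
g(\nabla^\pm_XY,Z)=g(\nabla^g_XY,Z)\pm\tfrac12H(X,Y,Z).
\]
One calls $\nabla^+$ the \emph{Bismut connection}, and $(g,H)$ a \emph{Bismut Ricci flat (BRF) pair} when $dH=0$ and the Ricci tensor of $\nabla^+$ vanishes. Equivalently,
\[
dH=0,\qquad d^*H=0,\qquad \Ric_g=\tfrac14H^2,
\]
where $H^2(X,Y)=\sum_{i,j}H(X,e_i,e_j)H(Y,e_i,e_j)$ in an orthonormal frame. These pairs are stationary for the generalized Ricci flow, see \cite{FS}. The flat models are the compact Lie groups $\N$ with a bi-invariant metric $b_\N$ and the Cartan form $H_\N=b_\N([\cdot,\cdot],\cdot)$. We say that a map $\varphi:\M\to\N$ \emph{induces} the pair $\varphi^*(b_\N,H_\N)$. If a group $\Gg$ acts on $\M$, we call $\varphi$ \emph{equivariant} when $\varphi(xp)=\rho_1(x)\varphi(p)\rho_2(x)^{-1}$ for two homomorphisms $\rho_1,\rho_2:\Gg\to\N$.

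Podest\`a and Raffero found non-flat homogeneous BRF pairs on the quotients $\M_{p,q}$ of $\SU(2)\times\SU(2)$ by a circle \cite{PR1}, and then on $(\Gg_0\times\Gg_0)/(\K_0)_\diag$ for every inner symmetric pair $(\Gg_0,\K_0)$ of compact type \cite{PR2}. The main theorem of \cite{PR2} also ties these examples to the flat models. When $\K_0$ is the whole fixed point group of the involution, the pair is induced by an equivariant minimal embedding into $\Gg_0\times\Gg_0$, built from the Cartan embedding of $\Gg_0/\K_0$.

The existence statement has since been extended by Lauret and Will \cite{LW} to aligned homogeneous spaces of groups with two simple factors. Left-invariant BRF pairs on compact Lie groups are studied in \cite{FLS,CYCN}. As far as we know, the embedding statement has not been extended. The purpose of this paper is to show that it needs no involution, no condition on the ranks, and not even two equal factors.

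\smallskip

Let $\Gg=\Gg_+\times\Gg_-$ be a product of compact connected Lie groups with a bi-invariant metric $b=b_+\oplus b_-$. Put $J=\pm\Id$ on $\fg_\pm$ and $Q=b(J\cdot,\cdot)$. We call a closed subgroup $\K\subset\Gg$ \emph{isotropic} if $Q$ vanishes on $\fk$. There is then a $b$-orthogonal decomposition
\[
\fg=\fk\oplus\fp\oplus\fq_+\oplus\fq_-,\qquad \fp=J\fk,\qquad \fq_\pm=\fg_\pm\cap\fk^\perp .
\]
The \emph{canonical metric} of $\M=\Gg/\K$ is the invariant metric
\[
g=2b|_\fp\oplus b|_{\fq_+}\oplus b|_{\fq_-}.
\]
There is exactly one $3$-form $H$ for which the Killing fields of $\fg_\pm$ are $\nabla^\pm$-parallel, and the \emph{canonical pair} $(g,H)$ is BRF. We include a short proof, but these pairs are not new. They are the backgrounds of the sigma models of Guadagnini, Martellini and Mintchev \cite{GMM,PZT}, and for two simple factors they were obtained in \cite{LW}. Our main result is the following.

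\begin{mtheorem}
Let $\K$ be an isotropic subgroup of $\Gg=\Gg_+\times\Gg_-$. Assume that
\begin{enumerate}[a)]
\item $\K$ is connected, or
\item $(\Gg_+,b_+)=(\Gg_-,b_-)=(\Gg_0,b_0)$ and $\K=(\K_0)_\diag$, with $\K_0\subset\Gg_0$ any closed subgroup.
\end{enumerate}
Then there exist a compact connected semisimple Lie group $\N$ with a bi-invariant metric $b_\N$ and a $\Gg$-equivariant minimal embedding $\iota:\Gg/\K\hookrightarrow\N$ such that $\iota^*(b_\N,H_\N)$ is the canonical BRF pair.

In case b), one can take $\iota((x,y)\K)=\alpha(x)\beta(y)^{-1}$ for two homomorphisms $\alpha,\beta:\Gg_0\to\N$, and the pair is non-flat unless $\fk_0$ is an ideal of $\fg_0$.
\end{mtheorem}

Case a) covers every isotropic subgroup up to a finite covering of $\Gg/\K$. In particular it applies to all the manifolds $\M_{p,q}$ and to the spaces of \cite{LW}. Case b) contains all the pairs of \cite{PR2}, including the finite covers for which no embedding is given there. Our target is a product of special orthogonal groups and, unlike that of \cite{PR2}, it is not explicit.

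A Bochner argument then gives a statement about all homogeneous BRF pairs.

\begin{corollary*}
Let $(g,H)$ be a BRF pair on a compact simply connected manifold $\M$, with $g$ homogeneous. There is a compact semisimple group acting transitively on $\M$ and preserving $(g,H)$ for which the following hold.
\begin{enumerate}[1)]
\item Some equivariant minimal embedding of $\M$ into a compact semisimple Lie group induces a BRF pair $(g_0,H_0)$ with $[H_0]=[H]$.
\item For every $\eps>0$, some equivariant $g$-harmonic embedding $\varphi$ of $\M$ into a compact semisimple Lie group satisfies $\varphi^*H_\N=H$ and $|\varphi^*b_\N-g|_g<\eps$.
\end{enumerate}
\end{corollary*}

We do not know whether $\varphi$ can be chosen isometric when $(g,H)$ is not canonical, nor whether connectedness can be dropped in a).

\smallskip

The Main Theorem is proved in Section \ref{Proof}. The pairs induced by equivariant harmonic maps form a convex cone, and we must show that it contains $(g,H)$. This use of convexity goes back to the work of Nash, do Carmo--Wallach and Moore on isometric and minimal embeddings \cite{Na,dCW,Mo}. The main step is to induce $H$ exactly by harmonic maps of arbitrarily small energy. We minimize the energy among $\K$-isomorphisms between two large tensor powers. The guiding idea is that this problem converges to the optimal transport between two Gaussian measures, whose solution is linear \cite{DL}. The missing part of the metric is then supplied by harmonic maps inducing no torsion.

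In Section \ref{SecRem} we prove the Corollary, and we explain why case a) needs a construction different from that of \cite{PR2}. Call a map of the form $(x,y)\K\mapsto\alpha(x)\beta(y)^{-1}$ a \emph{left-right map}. The embedding of \cite{PR2} is one, up to a translation.

\begin{proposition}\label{PropLR}
Let $\K\subset\Gg_+\times\Gg_-$ be isotropic.
\begin{enumerate}[1)]
\item The canonical pair is induced by a left-right minimal immersion if and only if there are a compact connected group $(\N,b_\N)$ and homomorphisms $\alpha:\Gg_+\to\N$, $\beta:\Gg_-\to\N$ with isometric differentials such that $\alpha(k_+)=\beta(k_-)$ for all $k\in\K$.
\item This condition fails for a suitable $2$-torus $\K\subset\SU(2)^2\times\SU(2)^2$.
\end{enumerate}
\end{proposition}

\medskip

{\bf Notation.} Gothic letters denote Lie algebras. The components of $X\in\fg$ and $x\in\Gg$ are $X_\pm$ and $x_\pm$, and $\K_\pm$ are the projections of $\K$. We write $\widehat X$ for the vector field on $\M$ generated by $X$, and $\pi:\fg\to T_o\M$ for the map $X\mapsto\widehat X_o$, where $o=e\K$. Invariant covariant tensors on $\M$ are identified with their pull-backs by $\pi$. Modules are finite-dimensional and unitary or orthogonal, Haar measures have mass one, and Laplacians are nonnegative. On the endomorphisms of a module we use the normalized trace $\tau$ and the norms $\|A\|_1=\tau(|A|)$ and $\|A\|_2=\tau(A^*A)^{1/2}$.

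\section{Proof of the Main Theorem}\label{Proof}

Let $\K$ be an isotropic subgroup and $\M=\Gg/\K$. Connectedness of $\K$ will not be needed before Section \ref{SecMet}. We use twice the following theorem of Moore \cite{Mo} (see also \cite{MS}): \emph{a homogeneous space of a compact Lie group, with any invariant metric, embeds isometrically and equivariantly into an orthogonal module.}

\subsection{The canonical pair}
Call an invariant metric $g$ on $\M$ \emph{adapted} if $\pi$ is isometric on $\fg_+$ and on $\fg_-$. The canonical metric is adapted, because $\pi Z_\pm=\pm\frac12\pi JZ$ for $Z\in\fk$. For an adapted metric, the bilinear form
\[
\xi_g(X,Y)\coloneqq g(\pi JX,\pi Y)
\]
has symmetric part $Q$. For any bilinear form $\xi$ on $\fg$ with symmetric part $\xi^s$, set
\[
\Theta(\xi)(X,Y,Z)\coloneqq\mathfrak S_{X,Y,Z}\,\xi([X,Y],Z)-2\,\xi^s([X,Y],Z),
\]
where $\mathfrak S$ is the cyclic sum.

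\begin{lemma}\label{LemH}
Let $g$ be adapted. There is a unique $3$-form $H_g$ such that $\nabla^\pm\widehat X=0$ for all $X\in\fg_\pm$. It is invariant and closed, it equals $\Theta(\xi_g)$, and its cohomology class does not depend on the adapted metric.
\end{lemma}

\begin{proof}
A Killing field $V$ is $\nabla^\pm$-parallel if and only if $dV^\flat=\pm\imath_VH$. This gives uniqueness.

The form $\omega=\xi_g-Q$ is skew-symmetric and $\Ad(\K)$-invariant. As a left-invariant form on $\Gg$, $\Theta(\xi_g)=Q([\cdot,\cdot],\cdot)-d\omega$ is closed. For $Z\in\fk$, invariance of $\omega$ gives $\Theta(\xi_g)(X,Y,Z)=(Q+\omega)([X,Y],Z)=0$. So $\Theta(\xi_g)$ descends to a closed invariant form $H_g$ on $\M$. If $g'$ is another adapted metric, then $\xi_g-\xi_{g'}$ descends to a $2$-form, whose differential is $H_{g'}-H_g$.

Since $[\widehat X,\widehat Y]=-\widehat{[X,Y]}$, the Koszul formula for Killing fields reads
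\[
d\widehat X^\flat(\pi Y,\pi Z)=g(\pi[X,Y],\pi Z)+g(\pi[Z,X],\pi Y)-g(\pi[Y,Z],\pi X).
\]
For $X\in\fg_\pm$ and $W\in\fg$ we have $\xi_g(W,X)-2Q(W,X)=\mp g(\pi W,\pi X)$. Hence the right-hand side is $\pm\Theta(\xi_g)(X,Y,Z)$. Thus $\nabla^\pm\widehat X$ vanishes at $o$, and so everywhere, because $\fg_\pm$ is an ideal.
\end{proof}

\begin{proposition}\label{PropBRF}
Let $g$ be the canonical metric and $H=H_g$. Then $(g,H)$ is a BRF pair. It is flat if and only if $\pi[\fq_+,\fq_+]\perp\pi[\fq_-,\fq_-]$.
\end{proposition}

\begin{proof}
Put $R^\pm(v_1,v_2,v_3,v_4)=g(R^\pm_{v_1,v_2}v_3,v_4)$. As $H$ is closed, $R^+(v_1,v_2,v_3,v_4)=R^-(v_3,v_4,v_1,v_2)$, see \cite{Bis}. By Lemma \ref{LemH}, this number is zero if $v_3$ or $v_4$ lies in $\pi\fg_+=\pi(\fp\oplus\fq_+)$, and also if $v_1$ or $v_2$ lies in $\pi\fg_-=\pi(\fp\oplus\fq_-)$. The space $T_o\M$ has an orthonormal basis $(e_i)$ contained in $\pi\fg_+\cup\pi\fg_-$. So every term of the Ricci tensor $\sum_iR^+(e_i,\cdot,\cdot,e_i)$ vanishes.

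It remains to evaluate $R^+$ on $X,Y\in\fq_+$ and $Z,U\in\fq_-$. Computing the torsion on parallel fields gives $H(\pi V,\pi W,\cdot)=\pm g(\pi[V,W],\cdot)$ for $V,W\in\fg_\pm$. For $V\in\fg_+$, the endomorphism $D_V=\mathcal L_{\widehat V}-\nabla^+_{\widehat V}$ satisfies $g(D_V\cdot,\cdot)=-\imath_{\widehat V}H$. Hence $D_X$ and $D_Y$ vanish on $\pi\fq_-$. From $R^+_{\widehat X,\widehat Y}=[D_X,D_Y]+D_{[X,Y]}$ we obtain
\[
R^+(\pi X,\pi Y,\pi Z,\pi U)=-H(\pi[X,Y],\pi Z,\pi U)=g(\pi[X,Y],\pi[Z,U]).\qedhere
\]
\end{proof}

\subsection{The cone of equivariant harmonic maps}
Let $\rho_1,\rho_2:\Gg\to\N$ be homomorphisms that agree on $\K$, and let $\varphi(x\K)=\rho_1(x)\rho_2(x)^{-1}$. On $\fg$ put $\delta=\rho_1-\rho_2$ and $\sigma=\rho_1+\rho_2$. The pair $(\gamma,\eta)$ induced by $\varphi$ is
\begin{equation}\label{induced}
\gamma=b_\N(\delta\cdot,\delta\cdot),\qquad \eta=\Theta(\xi),\qquad\text{where }\xi=b_\N(\sigma\cdot,\delta\cdot).
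\end{equation}
Indeed $d\varphi_o\circ\pi=\delta$. With $C=b_\N(\rho_1\cdot,\rho_2\cdot)$, we have $\xi^s=\rho_1^*b_\N-\rho_2^*b_\N$ and $(\xi-\xi^s)(X,Y)=C(Y,X)-C(X,Y)$. Expanding $b_\N([\delta X,\delta Y],\delta Z)$ then gives $\xi^s([X,Y],Z)+\mathfrak S\,(\xi-\xi^s)([X,Y],Z)$, as claimed.

Given unitary $\Gg$-modules $(V_1,\rho_1)$, $(V_2,\rho_2)$ and a $\K$-equivariant unitary map $z:V_2\to V_1$, we get such a map
\[
\varphi_z:\M\to\mathrm U(V_1),\qquad \varphi_z(x\K)=\rho_1(x)\,z\rho_2(x)^{-1}z^{-1}.
\]
The target may carry any positive multiple of the metric $\operatorname{Re}\tau(A^*B)$.

Fix an invariant metric $g$. Let $\cC(g)$ be the set of pairs induced by finite products of $g$-harmonic maps $\varphi_z$, and let $\cG(g)$ be the set of their first components. Both are convex cones in finite-dimensional spaces of invariant tensors. Inversion in $\mathrm U(V_1)$ is an isometry that changes the sign of the Cartan form. Therefore
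\begin{equation}\label{flip}
(\gamma,\eta)\in\cC(g)\quad\Longrightarrow\quad(\gamma,-\eta),\ (\gamma,0)\in\cC(g).
\end{equation}
We regard a smooth function $f:\M\to\CC$ as a function on $\Gg$, let $\fg$ act by left-invariant fields, and put $\gamma_f(X,Y)=\operatorname{Re}\int_\Gg Xf\,\overline{Yf}$.

\begin{lemma}\label{LemHarm}\
\begin{enumerate}[1)]
\item If $z$ minimizes the energy of $\varphi_z$ for fixed $V_1,V_2$, then $\varphi_z$ is harmonic.
\item If $f$ is an eigenfunction of the Laplacian of $g$, then $\gamma_f\in\cG(g)$.
\item Some finite product of harmonic maps $\varphi_z$ is an embedding and induces a pair $(\gamma,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The tension field is equivariant, so its value $Y\in\fu(V_1)$ at $o$ commutes with $\K$. The derivative of the energy along $\exp(tY)z$ is a nonzero multiple of $\|Y\|_2^2$. Hence $Y=0$.

2) We may assume that $f$ is real, with unit norm in $L^2(\Gg)$. Let $V$ be the real span of its right translates $R_xf$. The components of $x\K\mapsto R_xf$ are combinations of left translates of $f$, so they are eigenfunctions with the same eigenvalue $\lambda$. For a unit vector $v\in V$, the operator $c(v)=v\wedge\cdot+\imath_v$ is unitary on $\Lambda V\otimes\CC$. With $V_1=V_2=\Lambda V\otimes\CC$ and $z=c(f)$, we get $\varphi_z(x\K)=c(R_xf)c(f)$. Then $\Delta\varphi_z=\lambda\varphi_z$ is normal to the unitary group, so $\varphi_z$ is harmonic. It induces a positive multiple of $\gamma_f$.

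3) In the previous construction $\varphi_z(x\K)=\varphi_z(o)$ exactly when $R_xf=f$. Eigenfunctions separate points, and closed subgroups of $\Gg$ satisfy the descending chain condition. So finitely many such $f$ have common stabilizer $\K$. The product of the corresponding maps and of their inverses is the required embedding.
\end{proof}

\subsection{Approximate intertwiners}\label{SecInt}
In this subsection $\Gg$ may be any compact connected Lie group and $\K$ any closed subgroup. Call a module $(U,\rho)$ \emph{admissible} if it is faithful, is the complexification of a real module, and contains the trivial module. Its \emph{trace form} $t_U(X,Y)=-\tau(\rho(X)\rho(Y))$ is an inner product on $\fg$, and $t_{U^{\otimes n}}=n\,t_U$. We show that linear isometries of $\fg$, which need not respect the bracket, are approximately implemented on large tensor powers.

\begin{proposition}\label{PropInt}
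Let $U_1,U_2$ be admissible modules, isomorphic as $\K$-modules, with trace forms $t_1,t_2$. Let $T:(\fg,t_1)\to(\fg,t_2)$ be a linear isometry that commutes with $\Ad(\K)$ and is the identity on $\fk$. For every $\eps>0$ there are $n,r\geq1$ and a $\K$-equivariant unitary map $z:V_2\to V_1$, where $V_i=U_i^{\otimes n}\otimes\CC^r$, such that
\[
\|\rho_1(X)z-z\rho_2(TX)\|_2\leq\eps\sqrt n\,|X|\qquad\text{for all }X\in\fg.
\]
\end{proposition}

We need two lemmas. The first is a local limit theorem. Denote by $(V_\lambda,\rho_\lambda)$ the irreducible $\Gg$-modules, by $d_\lambda$ their dimensions and by $c_\lambda$ their Casimir eigenvalues.

\begin{lemma}\label{LemCLT}
For $i=1,2$, let $f_i(x)=\langle xw_i,w_i\rangle$ be a real-valued matrix coefficient with $|w_i|=1$. Assume that $|f_i|<1$ away from $e$, and that $f_1,f_2$ have the same negative definite Hessian at $e$. Write $f_i(x)^n=\sum_\lambda\tr(\rho_\lambda(x)P^i_{\lambda,n})$. Then $\sum_\lambda\tr|P^1_{\lambda,n}-P^2_{\lambda,n}|\to0$ as $n\to\infty$.
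\end{lemma}

\begin{proof}
Let $m=\dim\Gg$. There is $c>0$ with $|f_i(\exp X)|\leq e^{-c|X|^2}$ near $0$, and $f_i^n$ decays exponentially outside any neighbourhood of $e$. The substitution $x=\exp(X/\sqrt n)$ and dominated convergence give $n^{m/2}\int_\Gg|f_1^n-f_2^n|^2\to0$. By Weyl's law, $\sum_{c_\lambda\leq Rn}d_\lambda^2=O(n^{m/2})$ for fixed $R$. The Cauchy--Schwarz inequality and the Plancherel formula now yield
\[
\sum_{c_\lambda\leq Rn}\tr|P^1_{\lambda,n}-P^2_{\lambda,n}|\leq\Big(\sum_{c_\lambda\leq Rn}d_\lambda^2\Big)^{1/2}\|f_1^n-f_2^n\|_{L^2(\Gg)}\longrightarrow0 .
\]
The operators $P^i_{\lambda,n}$ are nonnegative, and $\sum_\lambda c_\lambda\tr P^i_{\lambda,n}=\Delta(f_i^n)(e)=n\,\Delta f_i(e)$. So the remaining terms contribute $O(1/R)$, uniformly in $n$.
\end{proof}

The second lemma replaces a family of approximate intertwiners by a single unitary one. The moment computation in its proof is the standard one for Gaussian random matrices, cf.~\cite{Vo}.

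\begin{lemma}\label{LemRound}
For all $m\geq1$ and $\eps>0$ there is $\kappa>0$ with the following property. Let $V$ be a finite-dimensional Hilbert space, $\mathcal A\subset\End V$ a unital $*$-subalgebra, and $p_j,q_j\in\mathrm U(V)$ for $1\leq j\leq m$. Suppose that a finite family $(z_a)$ in $\mathcal A$ satisfies
\[
\Big\|\sum_az_az_a^*-1\Big\|_1\leq\kappa,\qquad\Big\|\sum_az_a^*z_a-1\Big\|_1\leq\kappa,\qquad\sum_{a,j}\|p_jz_a-z_aq_j\|_2^2\leq\kappa .
\]
Then for some $r$ there is a unitary $u\in\mathcal A\otimes M_r(\CC)$ with $\|p_ju-uq_j\|_2\leq\eps$ for all $j$.
\end{lemma}

\begin{proof}
Let $R=\sum z_az_a^*$, $S=\sum z_a^*z_a$ and $z_a'=\max(R,1)^{-1/2}z_a\max(S,1)^{-1/2}$. Since $(\sqrt t-1)^2\leq|t-1|$, we have $\sum\|z_a-z_a'\|_2^2\leq4\kappa$. The operators $1-\sum z_a'z_a'^*$ and $1-\sum z_a'^*z_a'$ are nonnegative and have normalized trace $O(\sqrt\kappa)$. Their traces agree on each simple summand of $\mathcal A$. In each such matrix algebra where they are nonzero, diagonalize them as $\sum r_iv_iv_i^*$ and $\sum s_lw_lw_l^*$, and add to the family $(z'_a)$ the elements $(r_is_l/\sum_kr_k)^{1/2}v_iw_l^*$. The resulting family $(y_a)$ in $\mathcal A$ satisfies
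\begin{equation}\label{stoch}
\sum_ay_ay_a^*=\sum_ay_a^*y_a=1,\qquad\sum_{a,j}\|p_jy_a-y_aq_j\|_2^2=O(m\sqrt\kappa),
\end{equation}
with an absolute implied constant.

Let $\mathcal Y=\sum_ay_a\otimes\mathcal X_a$, where the $\mathcal X_a$ are $r\times r$ matrices whose entries are independent centred complex Gaussians of variance $1/r$. By Wick's formula, $\mathbb E\,\tau((\mathcal Y^*\mathcal Y)^k)$ is a sum over pairings, of which only the non-crossing ones survive as $r\to\infty$. Each of these contributes $1$, as one sees by removing adjacent pairs with \eqref{stoch}. So the moments tend to the Catalan numbers, and the mean spectral measure of $|\mathcal Y|$ tends to $\frac1\pi\sqrt{4-x^2}\,dx$ on $[0,2]$. Given $s>0$, the spectral projection $\Pi$ of $|\mathcal Y|$ on $[0,s]$ therefore satisfies $\mathbb E\,\tau(\Pi)\leq s$ for large $r$.

Write $\mathcal Y=u|\mathcal Y|$ with $u\in\mathcal A\otimes M_r(\CC)$ unitary. The contraction nearest to $\mathcal Y/s$ for $\|\cdot\|_2$ is $u\min(|\mathcal Y|/s,1)$, and its distance from $u$ is at most $\tau(\Pi)^{1/2}$. The nearest point projection onto the convex set of contractions is $1$-Lipschitz, and it commutes with left and right multiplication by unitaries. Hence
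\[
\|p_ju-uq_j\|_2\leq s^{-1}\|p_j\mathcal Y-\mathcal Yq_j\|_2+2\,\tau(\Pi)^{1/2}.
\]
The sum over $j$ of the squares of the right-hand sides has expectation at most $O(m\sqrt\kappa)/s^2+8ms$. This is less than $\eps^2$ if we choose first $s$ and then $\kappa$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropInt}]
The forms $t_1$ and $t_2$ agree on $\fk$. For $X,Y\in\fg$, write $X=X_\fk+X'$ and $Y=Y_\fk+Y'$, orthogonally for $t_1$ and $t_2$ respectively. For $0<s<1$, consider the quadratic form on $\fg\oplus\fg$
\[
\Gamma(X,Y)=(1-s)\,|TX-Y|_{t_2}^2+s\left(|X'|^2_{t_1}+|Y'|^2_{t_2}+|X_\fk-Y_\fk|^2_{t_1}\right).
\]
It is $\K_\diag$-invariant and nonnegative, its kernel is $\fk_\diag$, and
\[
\Gamma(X,0)=|X|^2_{t_1},\qquad\Gamma(0,Y)=|Y|^2_{t_2},\qquad\Gamma(X,TX)\leq4s\,|X|^2_{t_1}.
\]
By Moore's theorem, some vector $w_0$ in an orthogonal $(\Gg\times\Gg)$-module has stabilizer $\K_\diag$ and satisfies $|(X,Y)w_0|^2=\Gamma(X,Y)$. Choose an integer $l>|w_0|^2$, complete $w_0/\sqrt l$ to a unit vector by a component in an additional trivial module, and let $w$ be the $l$-th tensor power of the result. The real function $F(x,y)=\langle(x,y)w,w\rangle$ satisfies $|F|<1$ outside $\K_\diag$, and $F(\exp X,\exp Y)=1-\frac12\Gamma(X,Y)$ up to terms of order three.

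Complexify the module containing $w^{\otimes n}$, and split it orthogonally into modules $\Hom(V_\mu,V_\lambda)$ with action $A\mapsto\rho_\lambda(x)A\rho_\mu(y)^{-1}$ and squared norm $\tr A^*A$. The components $w_a:V_{\mu(a)}\to V_{\lambda(a)}$ of $w^{\otimes n}$ are $\K$-equivariant. Let $D=\dim U_1^{\otimes n}=\dim U_2^{\otimes n}$ and write
\[
U_1^{\otimes n}=\bigoplus_\lambda V_\lambda\otimes\CC^{m_\lambda},\qquad U_2^{\otimes n}=\bigoplus_\mu V_\mu\otimes\CC^{m'_\mu}.
\]
Apply Lemma \ref{LemCLT} to $F(\cdot,e)$ and the normalized character of $U_1$, and to $F(e,\cdot)$ and that of $U_2$. We get
\begin{equation}\label{marg}
\sum_\lambda\tr\Big|\sum_{\lambda(a)=\lambda}w_aw_a^*-\frac{m_\lambda}{D}\Id\Big|\to0,\qquad
\sum_\mu\tr\Big|\sum_{\mu(a)=\mu}w_a^*w_a-\frac{m'_\mu}{D}\Id\Big|\to0 .
\end{equation}
In particular, the components with $m_{\lambda(a)}m'_{\mu(a)}=0$ have total squared norm tending to $0$. We discard them, which preserves \eqref{marg}. For the others, let $E_{ik}$ run over the matrix units from $\CC^{m'_{\mu(a)}}$ to $\CC^{m_{\lambda(a)}}$, and put
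\[
z_{aik}=\big(D/(m_{\lambda(a)}m'_{\mu(a)})\big)^{1/2}\,w_a\otimes E_{ik}\in\Hom_\K(U_2^{\otimes n},U_1^{\otimes n}).
\]
Then \eqref{marg} says that $\|\sum z_{aik}z_{aik}^*-1\|_1$ and $\|\sum z_{aik}^*z_{aik}-1\|_1$ tend to $0$. Moreover,
\begin{equation}\label{cost}
\sum\|\rho_1(x)z_{aik}-z_{aik}\rho_2(y)\|_2^2\leq|(x,y)w^{\otimes n}-w^{\otimes n}|^2=2-2F(x,y)^n .
\end{equation}

Fix a basis $(X_j)$ of $\fg$ and $\theta>0$. Put $A_j=\rho_1(X_j)/\sqrt n$ and $B_j=\rho_2(TX_j)/\sqrt n$. For $x=\exp(\theta X_j/\sqrt n)$ and $y=\exp(\theta TX_j/\sqrt n)$, the right-hand side of \eqref{cost} has limit at most $\theta^2\Gamma(X_j,TX_j)=O(s)$. Identify the two tensor powers as $\K$-modules and let $\mathcal A$ be the commutant of $\K$. If $s$ is small and then $n$ is large, Lemma \ref{LemRound} gives a $\K$-equivariant unitary $z:V_2\to V_1$ with $\|e^{\theta A_j}z-ze^{\theta B_j}\|_2\leq\theta^2$ for all $j$.

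With respect to $\tau$, each $A_j$ and each $B_j$ is a normalized sum of $n$ independent copies of a bounded centred variable. Hence $\|A_j^2\|_2,\|B_j^2\|_2\leq c$, with $c$ independent of $n$, $s$ and $\theta$. Taylor's formula gives $\|A_jz-zB_j\|_2\leq(1+c)\theta$. As $\theta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Inducing the torsion with small energy}\label{SecTor}
We first find the modules to which Proposition \ref{PropInt} will be applied. Notice that, on any compact connected Lie group,
\begin{equation}\label{dense}
\text{every $\Ad$-invariant inner product is a limit of forms $c\,t_U$,}
\end{equation}
with $c>0$ and $U$ admissible. Indeed, the adjoint modules give the Killing forms of the simple ideals, the characters give the squares of a dense set of directions in the dual of the centre, and a fixed admissible module can be added with arbitrarily small weight.

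\begin{lemma}\label{LemMod}
For small $\eps>0$, the pair $(b+\eps Q,b-\eps Q)$ is a limit of pairs $(c\,t_{U_1},c\,t_{U_2})$, where $c>0$ and $U_1,U_2$ are admissible and isomorphic as $\K$-modules.
\end{lemma}

\begin{proof}
Let $\mathbb T$ be a maximal torus of $\Gg$, with Weyl group $W$. Up to conjugacy, $\K$ is covered by finitely many topologically cyclic closed subgroups \cite[IV.4]{BtD}, and each of them is conjugate in $\Gg$ to a subgroup of $\mathbb T$. Let $\mathrm S_1,\dots,\mathrm S_l\subset\mathbb T$ be these subgroups together with their $W$-translates. Then $Q$ vanishes on every $\mathfrak s_j$.

Let $I_j$ be the ideal of trigonometric polynomials vanishing on $\mathrm S_j$. It contains $e^\lambda-1$ for every character $e^\lambda$ trivial on $\mathrm S_j$. So the ideal it generates in the completion $\CC[[\ft]]$ at the identity contains all linear forms vanishing on $\mathfrak s_j$, and hence contains $Q|_\ft$. Completion is flat, so it commutes with finite intersections of ideals. Therefore some $\zeta\in\bigcap_jI_j$ satisfies $\zeta(\exp X)=-\frac12Q(X,X)+O(|X|^3)$.

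Average $\zeta$ over $W$, over inversion and over complex conjugation. The result has the same $2$-jet, and it extends to a class function $\sum_ja_j\chi_j$ vanishing on $\K$, where $a_j\in\R$ and the $\chi_j$ are characters of real modules $(W_j,\rho_j)$. Thus $Q=\sum a_jB_j$, with $B_j(X,Y)=-\tr\rho_j(X)\rho_j(Y)$. Write $Q=B_+-B_-$ by separating the positive and the negative coefficients. Then
\[
b\pm\eps Q=(b-\eps Q-2\eps B_-)+2\eps B_\pm ,
\]
and the form in parentheses is positive definite for small $\eps$.

The vanishing of $\sum a_j\chi_j$ on $\K$ is a linear system in the $a_j$ with integer coefficients, so its rational solutions are dense. We approximate $(a_j)$ by such a solution, approximate the form in parentheses by \eqref{dense}, and clear denominators. This gives modules $U_1=U\oplus W_+$ and $U_2=U\oplus W_-$, with $U$ admissible and $W_+\cong W_-$ over $\K$.
\end{proof}

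For an adapted metric $g$, let $\pi^t:(T_o\M,g)\to(\fg,b)$ be the adjoint of $\pi$, and define $g^\dagger(v,v)=|\pi^tv|^2$.

\begin{proposition}\label{PropTor}
Let $g$ be adapted. There are pairs $(\gamma_\eps,\eta_\eps)\in\cC(g)$ such that, as $\eps\to0^+$,
\[
\gamma_\eps=\eps^2g^\dagger+o(\eps^2),\qquad\eta_\eps=2\eps H_g+o(\eps).
\]
\end{proposition}

\begin{proof}
The operator $L=J\pi^t\pi$ commutes with $\Ad(\K)$, vanishes on $\fk$, and satisfies
\[
b(X,LY)=\xi_g(X,Y),\qquad b(X,LX)=Q(X,X).
\]
Choose $X_i\in\fg$ so that $(\pi X_i)$ is an orthonormal basis of $T_o\M$, and let $m=\dim\fg$. Since $g$ is adapted,
\begin{equation}\label{traceL}
\sum_i|LX_i|^2=\tr(\pi\pi^t)=\tr(\pi^t\pi)=m .
\end{equation}
By Lemma \ref{LemMod}, choose $U_1,U_2,c$ so that the forms $a_i=c\,t_{U_i}$ satisfy
\[
a_1=b+\eps Q+O(\eps^2),\qquad a_2=b-\eps Q+O(\eps^2).
\]

We start with an upper bound for the energy. The inner products $a_1$ and $a'=(\Id+\eps L)^*a_2$ are $\Ad(\K)$-invariant, agree on $\fk$, and differ by $O(\eps^2)$. Project the $a_1$-orthogonal complement of $\fk$ along $\fk$ onto the $a'$-orthogonal one, take the isometric factor of the polar decomposition, and extend it by the identity of $\fk$. This gives a $\K$-equivariant isometry $\Phi=\Id+O(\eps^2)$ from $a_1$ to $a'$. So Proposition \ref{PropInt} applies to
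\[
T=(\Id+\eps L)\Phi=\Id+\eps L+O(\eps^2).
\]
Give $\fu(V_1)$ the inner product $(A,B)=\frac cn\operatorname{Re}\tau(A^*B)$, which $\rho_1$ and $z\rho_2z^{-1}$ pull back to $a_1$ and $a_2$. With a small enough tolerance in Proposition \ref{PropInt}, the map $\varphi_z$ has $\delta X=\eps\,z\rho_2(LX)z^{-1}+O(\eps^2)$. By \eqref{traceL},
\begin{equation}\label{energy}
\sum_i|\delta X_i|^2\leq m\eps^2+o(\eps^2).
\end{equation}

Now keep $V_1,V_2$ and replace $z$ by a minimizer of the energy, which exists by compactness. The new map is harmonic by Lemma \ref{LemHarm}, it still satisfies \eqref{energy}, and $a_1,a_2$ are unchanged. Let $\delta,\sigma,\xi$ now refer to this map. We show that \eqref{energy} is nearly an equality case of the Cauchy--Schwarz inequality, and that this determines the induced pair. We have
\begin{equation}\label{sigma}
(\sigma\cdot,\sigma\cdot)=2a_1+2a_2-(\delta\cdot,\delta\cdot)=4b+O(\eps^2),\qquad\xi^s=a_1-a_2=2\eps Q+O(\eps^2).
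\end{equation}
Let $(Y_k)$ be an orthonormal basis of $\fg$ made of eigenvectors of $J$. As $\xi(\cdot,\fk)=0$,
\[
\sum_i\xi(LX_i,X_i)=\sum_{i,k}g(\pi X_i,\pi Y_k)\,\xi(JY_k,X_i)=\sum_k\xi(JY_k,Y_k)=2m\eps+O(\eps^2).
\]
Together with \eqref{traceL}, \eqref{energy} and \eqref{sigma}, this gives
\[
\sum_i\Big|\delta X_i-\frac\eps2\,\sigma LX_i\Big|^2\leq m\eps^2-2m\eps^2+m\eps^2+o(\eps^2)=o(\eps^2).
\]
Both $\delta$ and $L$ vanish on $\fk$, so $\delta=\frac\eps2\sigma L+o(\eps)$ on all of $\fg$. By \eqref{sigma},
\[
(\delta\cdot,\delta\cdot)=\eps^2b(L\cdot,L\cdot)+o(\eps^2),\qquad\xi=2\eps\,b(\cdot,L\cdot)+o(\eps)=2\eps\,\xi_g+o(\eps).
\]
The claim follows from \eqref{induced} and Lemma \ref{LemH}.
\end{proof}

\begin{corollary}\label{CorTor}
Let $g$ be adapted. Then $\cC(g)$ contains pairs $(\gamma,H_g)$, induced by embeddings, with $\gamma$ arbitrarily small.
\end{corollary}

\begin{proof}
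We have $(\gamma_\eps,\eta_\eps)/(2\eps)\to(0,H_g)$. By \eqref{flip}, the second components of the elements of $\cC(g)$ form a vector space, which therefore contains $H_g$. Fix elements $(\gamma^j,\eta^j)$ of $\cC(g)$ whose second components are a basis of it. Adding to $(\gamma_\eps,\eta_\eps)/(2\eps)$ nonnegative multiples of the $(\gamma^j,\pm\eta^j)$, with coefficients tending to $0$, we make the second component equal to $H_g$. Finally we add a small multiple of the pair in Lemma \ref{LemHarm}, 3).
\end{proof}

\subsection{Inducing the metric}\label{SecMet}
Now let $\K$ be connected, with centre $\mathrm Z$, and let $(g,H)$ be the canonical pair. For $c\in\mathrm Z$, the map $x\K\mapsto x(c_+,e)\K$ is a $\Gg$-equivariant diffeomorphism of $\M$. It acts on invariant tensors through $\Ad(c)^{-1}$ on $\fq_+$ and the identity on $\fp\oplus\fq_-$. Since $\Ad(c_+,e)$ preserves $b$, $J$ and $\fk$, this action of $\mathrm Z$ preserves $(g,H)$, and hence $\cC(g)$. By Carath\'eodory's theorem, the $\mathrm Z$-average of an invariant tensor is a finite convex combination of its translates.

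\begin{proposition}\label{PropMet}
The cone $\cG(g)$ contains a neighbourhood of $g$ in the space of symmetric $2$-tensors invariant under $\Gg$ and $\mathrm Z$.
\end{proposition}

\begin{proof}
Otherwise, separating $g$ from the cone in that space and composing with the $\mathrm Z$-average, we find a nonzero $h\in S^2T_o\M$, invariant under $\K$ and $\mathrm Z$, such that
\[
h(g)\leq0,\qquad h(\gamma)\geq0\quad\text{for all }\gamma\in\overline{\cG(g)} .
\]
Identify $T_o\M$ with $\fq_+\oplus\fk\oplus\fq_-$, where $Z\in\fk$ stands for $\pi Z_+\in\pi\fp$. Label the blocks of $h$ by $+,0,-$ accordingly. We prove that they all vanish.

\smallskip
\emph{Test functions.} The kernels of the projections $\K\to\Gg_\pm$ are finite, so they generate a finite central subgroup $\mathrm F$ of $\K$. Let $(E,\rho)$ be an irreducible unitary $\K/\mathrm F$-module, of dimension $d$. Take smooth maps $u_\pm:\Gg_\pm\to E$ of unit $L^2$-norm with $u_\pm(xk_\pm)=\rho(k)^{-1}u_\pm(x)$ for $k\in\K$. Then $\psi(x,y)=u_-(y)^*u_+(x)$ is a function on $\M$.

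By Lemma \ref{LemH}, the orbits of the one-parameter subgroups of $\Gg_\pm$ are geodesics. So the Laplacian of $g$ is $-\sum X_i^2$, where $(X_i)$ is an orthonormal basis of $\fg_+\oplus\fq_-$. This is the Casimir operator of $\fg$ minus that of $\fk_-$, and the latter acts on $\psi$ by a scalar. Hence the $\Gg$-isotypic components $\psi_\lambda$ of $\psi$ are eigenfunctions. By Lemma \ref{LemHarm}, $\gamma_\psi=\sum_\lambda\gamma_{\psi_\lambda}\in\overline{\cG(g)}$.

\smallskip
\emph{The blocks $h_{++}$ and $h_{--}$.} Taking $E$ trivial, we see that $\gamma_f\in\overline{\cG(g)}$ for every smooth function $f$ on $\Gg_\pm/\K_\pm$. By Moore's theorem, $\overline{\cG(g)}$ contains every $\K$-invariant inner product on $\fq_\pm$, extended by zero. So $h_{++}$ and $h_{--}$ are positive semidefinite. By Proposition \ref{PropTor}, $\overline{\cG(g)}$ also contains $g^\dagger$. Now $g^\dagger(v,v)$ is the sum of the squared lengths of the projections of $v$ onto $\pi\fg_+$ and $\pi\fg_-$, so
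\[
2g=g^\dagger+g|_{\fq_+}+g|_{\fq_-}.
\]
As $h(g)\leq0$, the functional $h$ vanishes on all three summands. Therefore $h_{++}=h_{--}=0$ and $h_{00}(g|_\fp)=0$.

\smallskip
\emph{The remaining blocks.} For $X\in\fq_\pm$ put $A^\pm_X=\int_{\Gg_\pm}(Xu_\pm)u_\pm^*$. Then $A^\pm\in\Hom_\K(\fq_\pm,\fu(E))$. Schur's lemma gives $\int u_\pm u_\pm^*=\Id/d$. For $X\in\fq_+$, $Y\in\fq_-$ and $Z,Z'\in\fk$, we obtain
\[
\begin{aligned}
\gamma_\psi(Z,Z')&=-d^{-2}\tr\rho(Z)\rho(Z'),&\qquad\gamma_\psi(X,Z)&=d^{-1}\tr A^+_X\rho(Z),\\
\gamma_\psi(X,Y)&=\tr A^+_XA^-_Y,&\gamma_\psi(Y,Z)&=-d^{-1}\tr A^-_Y\rho(Z).
\end{aligned}
\]
Thus $h(\gamma_\psi)$ is a function of $(A^+,A^-)$ that is affine in each variable.

We claim that the convex hull of the attainable $A^\pm$ is all of $\Hom_\K(\fq_\pm,\fu(E))$. For a real function $f$ on $\Gg_\pm/\K_\pm$ and $s\in\R$, replacing $u_\pm$ by $e^{isf}u_\pm$ adds $is\int(Xf)u_\pm u_\pm^*$ to $A^\pm_X$. So the closed convex hull is invariant under translation by the linear span of these increments. Letting $u_\pm$ concentrate near $\K_\pm$, we see that the span contains the $\K$-average of $\ell\otimes ivv^*$ for all $\ell\in\fq_\pm^*$ and $v\in E$. These averages span $\Hom_\K(\fq_\pm,\fu(E))$, which proves the claim.

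The function above is therefore nonnegative for all $A^\pm\in\Hom_\K(\fq_\pm,\fu(E))$. So its bilinear and linear terms vanish, and its constant term is nonnegative. This holds for every $E$, and we draw the three conclusions in turn, regarding the off-diagonal blocks as $\K$-equivariant linear maps.

From the constant term and \eqref{dense} for $\K/\mathrm F$, the block $h_{00}$ is nonnegative on all invariant inner products on $\fk$. It vanishes on $g|_\fp$, which is one of them. Hence $h_{00}=0$.

Evaluating the linear terms at $A^\pm=\rho\circ h_{\pm0}$, with $h_{\pm0}:\fq_\pm\to\fk$, gives $\rho\circ h_{\pm0}=0$. As $E$ is arbitrary, $h_{\pm0}=0$.

Finally, the $\mathrm Z$-invariance of $h$ implies that $\Ad(\mathrm Z)$ is trivial on the image of $h_{+-}:\fq_+\to\fq_-$. An irreducible $\K/\mathrm Z$-module has $0$ as a weight. By \cite{PRV}, it occurs in $\End E$ for every irreducible $\K/\mathrm Z$-module $E$ with sufficiently dominant highest weight, with multiplicity equal to that of the zero weight. If $h_{+-}\neq0$, we can thus choose $E$ and $A^-$ with $A^-\circ h_{+-}\neq0$. The bilinear term is then nonzero at $A^+=A^-\circ h_{+-}$. So $h_{+-}=0$, and $h=0$, a contradiction.
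\end{proof}

\subsection{Conclusion of the proof}\label{SecEnd}
Let $(g,H)$ be the canonical pair. It suffices to induce it by an embedding that is a product of harmonic maps $\varphi_z$. Indeed, an isometric harmonic map is minimal, and we can replace each factor $\mathrm U(n)$ of the target by $\mathrm{SO}(2n+1)$, in which it is a totally geodesic subgroup.

\smallskip
\emph{Case a).} Take $(\gamma,H)$ from Corollary \ref{CorTor} and average it over $\mathrm Z$. We obtain a pair $(\bar\gamma,H)\in\cC(g)$, still induced by an embedding, with $\bar\gamma$ small and $\mathrm Z$-invariant. By Proposition \ref{PropMet} and \eqref{flip}, $(g-\bar\gamma,0)\in\cC(g)$. The product of the two corresponding maps is an embedding that induces $(g,H)$.

\smallskip
For case b) we use the following observation, valid for every isotropic $\K$.

\begin{lemma}\label{LemLR}
Every left-right map is harmonic for the canonical metric $g$. If it induces $g$, then it also induces $H$.
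\end{lemma}

\begin{proof}
For $X\in\fg_+\cup\fg_-$, the geodesic $\exp(tX)\K$ is mapped to a one-parameter subgroup. Since $\pi\fg_+\cup\pi\fg_-$ contains an orthonormal basis, the tension field vanishes at $o$, and hence everywhere. Moreover $\sigma=\delta J$. So $\gamma=g$ implies $\xi=\xi_g$, and \eqref{induced} gives $\eta=H$.
\end{proof}

\emph{Case b).} Let $P$ be the orthogonal projection of $\fg_0$ onto $\fk_0$. Then
\begin{equation}\label{double}
|\pi(X,Y)|_g^2=|X|^2+|Y|^2-2\,b_0(PX,Y).
\end{equation}
A unitary $\Gg_0$-module $(V,\rho)$ and a $\K_0$-equivariant $z\in\mathrm U(V)$ define the left-right map $\rho(x)z\rho(y)^{-1}z^{-1}$. It induces the quadratic form $a(X,X)+a(Y,Y)-2C(X,Y)$, where
\[
a(X,Y)=\operatorname{Re}\tau(\rho(X)^*\rho(Y)),\qquad C(X,Y)=\operatorname{Re}\tau(\rho(X)^*z\rho(Y)z^{-1}).
\]
These pairs $(a,C)$ generate a convex cone $\mathcal D$. It lies in the vector space $\mathcal W$ of pairs in which $a$ is symmetric and $\Gg_0$-invariant, $C$ is $\K_0$-invariant, and $C=a$ whenever one argument is in $\fk_0$.

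If $(a,C)\in\mathcal W$ and $a$ is positive definite, then $C=a(T\cdot,\cdot)$ with $T=\Id_{\fk_0}\oplus T'$. Here $T'$ is a $\K_0$-equivariant endomorphism of the $a$-orthogonal complement of $\fk_0$. Suppose that $a=c\,t_U$ with $U$ admissible. Proposition \ref{PropInt}, with $U_1=U_2=U$, gives $(a,C)\in\overline{\mathcal D}$ when $T'$ is orthogonal. By polar decomposition, every equivariant contraction is a convex combination of equivariant orthogonal maps, so the same holds when $\|T'\|\leq1$. By \eqref{dense}, $\overline{\mathcal D}$ contains a neighbourhood in $\mathcal W$ of $(b_0,b_0(P\cdot,\cdot))$, for which $T'=0$. As $\mathcal D$ is convex, this pair is an interior point of $\mathcal D$.

Next, some product of such maps is an embedding. For $V$ faithful and $z=\Id$, the stabilizer of the image of $o$ is the diagonal. The maps with $z=c(f)$ from the proof of Lemma \ref{LemHarm}, built on $\Gg_0/\K_0$, reduce it to $(\K_0)_\diag$. After subtracting a small multiple of the corresponding element of $\mathcal D$ from the interior point, we remain in $\mathcal D$. Hence a left-right embedding induces \eqref{double}. By Lemma \ref{LemLR}, it is harmonic and induces $H$.

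Finally, by Proposition \ref{PropBRF} and \eqref{double}, the pair is flat exactly when $P[\fk_0^\perp,\fk_0^\perp]=0$. This means that $[\fk_0,\fk_0^\perp]=0$, that is, $\fk_0$ is an ideal. The Main Theorem is proved. \qed

\section{Remarks on other BRF pairs and on left-right maps}\label{SecRem}

We first prove the Corollary. It rests on the following splitting of Killing fields, which was obtained in \cite{CYCN} for left-invariant pairs on compact semisimple groups. We give a proof in the generality we need.

\begin{lemma}\label{LemBoch}
Let $(g,H)$ be a BRF pair on a compact manifold, and let $X$ be a Killing field such that $\imath_XH$ is exact. Then $X$ is the sum of a $\nabla^+$-parallel and a $\nabla^-$-parallel field.
\end{lemma}

\begin{proof}
We identify vector fields with $1$-forms and write $(\cdot,\cdot)$ for the $L^2$-product of forms. For a coclosed $1$-form $\theta$, the Weitzenb\"ock formula and $\Ric_g=\frac14H^2$ give
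\[
\int|\nabla^\pm\theta|^2=\int\Big(|\nabla^g\theta|^2+\tfrac14H^2(\theta,\theta)\Big)\mp(d\theta,\imath_\theta H)=(d\theta,d\theta\mp\imath_\theta H).
\]
Write $\imath_XH=d\nu$ with $\nu$ coclosed, and let $\theta_\pm=\frac12(X\pm\nu)$. Then $d\theta_\pm\mp\imath_{\theta_\pm}H=\frac12(dX-\imath_\nu H)$, so
\[
\int|\nabla^+\theta_+|^2+\int|\nabla^-\theta_-|^2=\tfrac12(dX,dX-\imath_\nu H).
\]
The right-hand side is zero. Indeed, since $H$ is coclosed and $X$ is Killing,
\[
(dX,\imath_\nu H)=(\nu\wedge dX,H)=(X\wedge d\nu,H)=(\imath_XH,\imath_XH)=2\int\Ric_g(X,X)=(dX,dX).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $\mathfrak i$ be the Lie algebra of Killing fields. It preserves the harmonic form $H$. As $\M$ is simply connected, the semisimple algebra $\fg=[\mathfrak i,\mathfrak i]$ is transitive. The spaces $\mathfrak i_\pm$ of $\nabla^\pm$-parallel fields are ideals of $\mathfrak i$. They commute, because $[X,Y]=\nabla^-_XY-\nabla^+_YX$. For $X,Y\in\mathfrak i$ we have $\imath_{[X,Y]}H=d\,\imath_X\imath_YH$, so Lemma \ref{LemBoch} gives $\fg\subset\mathfrak i_++\mathfrak i_-$. Consequently $\fg=\fg_+\oplus\fg_-$, with $\fg_\pm=[\mathfrak i_\pm,\mathfrak i_\pm]$.

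The inner product of two fields in $\fg_\pm$ is constant on $\M$. It defines a bi-invariant metric $b_\pm$ on the simply connected group $\Gg_\pm$. We can write $\M=(\Gg_+\times\Gg_-)/\K$, and $\K$ is connected because $\M$ is simply connected. It is isotropic, since $\pi Z_+=-\pi Z_-$ for $Z\in\fk$. By construction $g$ is adapted and $H=H_g$. Assertion 1) now follows from the Main Theorem and Lemma \ref{LemH}.

Let $(f_j)$ be an orthonormal basis of real eigenfunctions of $g$, with eigenvalues $\lambda_j$. By \cite{BBG}, a suitable positive multiple of $\sum_je^{-t\lambda_j}df_j\otimes df_j$ converges uniformly to $g$ as $t\to0$. Averaging over $\Gg$ and using Lemma \ref{LemHarm}, we get $g\in\overline{\cG(g)}$. By \eqref{flip}, $\cC(g)$ contains pairs $(\gamma',0)$ with $\gamma'$ arbitrarily close to $g$. Adding a pair from Corollary \ref{CorTor}, and enlarging the target as in Section \ref{SecEnd}, we obtain 2).
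\end{proof}

Thus the torsion causes no difficulty for any of these pairs. To make the embedding in 2) isometric, and hence minimal, it would suffice to have an analogue of Proposition \ref{PropMet} for the metric $g$. Our proof of that proposition uses the explicit form of the Laplacian of the canonical metric.

\smallskip

We end with Proposition \ref{PropLR}. It relates left-right maps to the problem of amalgamating compact groups, which was studied by Bergman \cite{Be}.

\begin{proof}[Proof of Proposition \ref{PropLR}]
1) The condition is necessary because the canonical metric is adapted. Conversely, given $\alpha$ and $\beta$, put $\K_0=\alpha(\K_+)=\beta(\K_-)$. The map $\M\to(\N\times\N)/(\K_0)_\diag$ defined by $\alpha\times\beta$ respects the summands $\fp$ and $\fq_\pm$, so it is isometric for the canonical metrics. Composing it with the embedding of case b), we get an isometric left-right map, and Lemma \ref{LemLR} applies.

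2) Let $\Gg_\pm=\SU(2)\times\SU(2)$ with the Killing metric. Identify a Cartan subalgebra $\ft$ with $\R^2$, so that the Weyl group contains the reflection $s$ in a coordinate axis. Let $R$ be the rotation of $\R^2=\CC$ given by $(3+4i)/5$. As $R$ is rational and orthogonal,
\[
\K=\{(\exp X,\exp RX)\mid X\in\ft\}
\]
is a closed isotropic torus. Suppose that $\alpha$ and $\beta$ exist. Then $d\alpha=d\beta\circ R$ on $\ft$. The weights of a faithful $\N$-module, pulled back by $d\alpha$, form a finite set spanning $\ft^*\cong\ft$. This set is invariant under $s$ and under $R^{-1}sR$, hence under $sR^{-1}sR=R^2$. But $R$ has infinite order, because $(3+4i)/5$ is not an algebraic integer. This is a contradiction.
\end{proof}

By case a) of the Main Theorem, the canonical pair of this $10$-dimensional manifold is nevertheless induced by an equivariant minimal embedding.

\end{document}
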